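\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\bL}{\mathbf L}
\newcommand{\mi}{(\mathbf I-\mathbf P)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

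\begin{document}

\title{A Short Proof of the Pointwise Fine Particle Limit\\
for the Vlasov--Fokker--Planck/Navier--Stokes System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fang, Li, Qi and Wen proved that, in the fine particle regime, well-prepared
strong solutions of the Vlasov--Fokker--Planck/Navier--Stokes system converge
pointwise, with a rate, to a possibly large solution of the inhomogeneous
incompressible Navier--Stokes equations. We give a simpler proof of their
theorem, with the same hypotheses, energy functional and rate. The large terms
in the energy estimates come from the acceleration of the center of the local
Maxwellian. After differentiating the equations in space, we absorb these terms
into the unknown. The estimates then form a triangular system, and no damped
wave equation or pressure estimate is needed. A proof of local well-posedness is
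included.
\end{abstract}

\noindent\textbf{Keywords:} Kinetic--fluid system, fine particle limit, local
Maxwellian, good unknown.

\medskip
\noindent\textbf{AMS Subject Classification (2020):} 35Q84, 35Q30, 35Q83, 35B25

\tableofcontents

\section{Introduction}

\subsection{The model}

We consider a cloud of small particles suspended in a viscous incompressible
fluid. The particles have distribution function $f(t,x,v)$, where $x,v\in\R^3$,
and the fluid has velocity $u(t,x)$ and pressure $P(t,x)$. The particles undergo
Brownian forcing and exchange momentum with the fluid by Stokes drag. In the fine
particle scaling of \cite{GJV2}, with relaxation time $\e\in(0,1]$, the equations
are
\begin{equation}\label{f}
\left\{
\begin{aligned}
&\p_tf+v\cdot\n_xf=\frac1\e\dv_v\big[\n_vf+(v-u)f\big],\\
&\p_tu+u\cdot\n_xu+\n_xP-\Delta_xu=\frac1\e\int(v-u)f\dd v,\qquad \dv_xu=0.
\end{aligned}
\right.
\end{equation}
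Write $M_u(v)=(2\pi)^{-3/2}e^{-|v-u|^2/2}$. The state at spatial infinity is
$(f,u)=(M_0,0)$.

As $\e\to0$, one expects that $u\to u_0$ and $f\to(1+\rho_0)M_{u_0}$. The mixture
then moves as a single fluid of density $2+\rho_0$:
\begin{equation}\label{limit}
\left\{
\begin{aligned}
&\p_t\rho_0+u_0\cdot\n_x\rho_0=0,\qquad\dv_xu_0=0,\\
&(2+\rho_0)(\p_tu_0+u_0\cdot\n_xu_0)+\n_xP_0-\Delta_xu_0=0.
\end{aligned}
\right.
\end{equation}
Fang--Li--Qi--Wen \cite{FLQW} proved this convergence in $L^\infty$, with a
rate. Our aim is to give a simpler proof of their theorem.

\subsection{Previous results and main challenges}

\textit{Previous results on well-posedness.}
For fixed $\e$, classical solutions near equilibrium are due to
Goudon--He--Moussa--Zhang \cite{GHMZ}, and global weak solutions to
Chae--Kang--Lee \cite{CKL}. Dechicha--Hmidi \cite{DH} treat general equilibria on
the torus. The theorem studied here measures $f$ with the weight $M_u^{-1/2}$,
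which depends on the solution, so we construct the local solution directly.

\smallskip
\textit{Previous results on hydrodynamic limits.}
Goudon--Jabin--Vasseur studied the light particle regime in \cite{GJV1} and the
fine particle regime in \cite{GJV2}, where they derived \eqref{limit} by relative
entropy. See Mellet--Vasseur \cite{MV} for a compressible fluid and
Han-Kwan--Michel \cite{HM} for particles without diffusion. For light particles,
rates were obtained by Choi--Jung \cite{CJ} using relative entropy, and by
Fang--Qi--Wen \cite{FQW} and Li--Wen \cite{LW} for strong solutions. For fine
particles, the only proof of pointwise convergence that we know is that of
\cite{FLQW}.

\smallskip
\textit{Mathematical challenges.}
Let $\rho=\int f\dd v$, $b=\int(v-u)f\dd v$ and $\psi=u-u_0$. Expanding $f$ around
$M_u$ puts the inertial force $\rho\,\p_tu$ into the particle equations. Its
coefficient is neither small nor close to a constant, and this causes two
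difficulties.

\begin{itemize}
\item \textbf{Difficulty I (macroscopic errors).}
The equation for $b$ contains $\p_tb+\rho\,\p_t\psi$. In \cite{FLQW} it is added
to the fluid equation, and $\p_tb$ is eliminated by differentiating the fluid
equation in time. This leads to a wave equation for $\psi$ with Kelvin--Voigt
damping, and to several coupled estimates with cross terms.

\textbf{Idea I.} We use the unknown
\[
Z=\p_x^\al b+\rho\,\p_x^\al\psi .
\]
The two time derivatives combine into $\p_tZ$, and the drag terms of the two
phases add up to a square. One energy identity then controls the errors in
density, momentum and velocity (Lemma \ref{lem:ma}).

\item \textbf{Difficulty II (highest derivatives).}
Four derivatives of the kinetic equation produce $\rho\,\p_x^\al\p_tu$, which is
as large as the available dissipation. In \cite{FLQW} this term is handled by
coupling the kinetic estimate to an $H^5$ estimate of $u$, substituting the fluid
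equation for $b$, and estimating the pressure.

\textbf{Idea II.} The same change of unknown works at the kinetic level. We write
$f=\rho M_u+\sqrt{M_u}\,k$ and use
\[
K=\p_x^\al k+\sqrt{M_u}\,\big(\p_x^\al\rho+\rho\,(v-u)\cdot\p_x^\al u\big).
\]
The inertial term disappears. What replaces it involves only four space
derivatives of $u$, and Cauchy--Schwarz suffices (Lemma \ref{lem:top}).
\end{itemize}

A further saving comes from keeping the momentum inside $k$. All kinetic
estimates then follow from the one-line equation \eqref{k}, and the projected
microscopic equation of \cite{FLQW}, with its eleven source terms, is never
formed.

We take from \cite{FLQW} the formulation around $M_u$, the error variables, the
powers of $\e$ in the energy and the weight $1/\rho$. The variables $Z$ and $K$
are good unknowns in the sense of Alinhac \cite{Al}. The quadratic form in Lemma
\ref{lem:ma} is the Hessian of the macroscopic part of the entropy used in
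\cite{GJV2}, as in the symmetrization of Friedrichs--Lax \cite{FL}. Splitting off
only a local Maxwellian is the approach of Liu--Yang--Yu \cite{LYY} to the
Boltzmann equation. The corrected drag $r$ in \eqref{defr} is analogous to the
corrected flux in \cite{LW}; see also the use of the relative velocity in
\cite{LSZ}. No estimate from these papers is assumed.

\subsection{Notation and organization}

\begin{itemize}
\item Constants $c,C>0$ may depend on $T$ and on $(\rho_0,u_0)$, but not on $\e$
or on the parameter $\eta$ in \eqref{apriori}. We write $A\lesssim B$ for
$A\le CB$, and $A\simeq B$ for $A\lesssim B\lesssim A$.

\item The operators $\n,\dv,\Delta,\p^\al$ act in $x$ unless marked otherwise,
and $z_\al=\p^\al z$. The Leray projector is $\Pi$, and
\[
\cT=\p_t+v\cdot\n,\qquad D_t=\p_t+u\cdot\n .
\]

\item $V$ is the Hilbert space with squared norm
$\int\big(|\n_vz|^2+(1+\frac14|v|^2)z^2\big)\dd v$, so that
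$V\subset L^2_v\subset V'$. The bracket $\ip\cdot\cdot$ is the $L^2_{x,v}$ product
or the corresponding duality.

\item $\|\cdot\|_{s,X}$ is the norm of $H^s_xX=H^s(\R^3_x;X)$. We omit $X$ if it
is $L^2_v$ or finite dimensional, and $\|\cdot\|=\|\cdot\|_0$. For functions such
as $\rho$ or $\sqrt{M_u}$, which have a nonzero limit $z_\infty$ as
$|x|\to\infty$, the norm means $\|z-z_\infty\|_{s,X}+|z_\infty|_X$. Finally,
\[
\|z\|_{*,X}^2=\|z\|_{2,X}^2+\e^2\|z\|_{4,X}^2 .
\]
This is an algebra norm uniformly in $\e$; see \eqref{star}.
\end{itemize}

Section \ref{sec:main} derives the equations and states the theorem, and Section
\ref{sec:proof} proves it. The Appendix contains the elementary product estimates
and the linear theory.

\section{Main results}\label{sec:main}

Throughout, $T>0$ is arbitrary. As in \cite{FLQW}, $(\rho_0,u_0)$ is a given
solution of \eqref{limit}, of any size, such that
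\begin{equation}\label{reg}
0\le\rho_0\le\overline\rho,\qquad
\p_t^j\rho_0,\ \p_t^ju_0\in C([0,T];H^{6-2j}_x),\quad j=0,1,2.
\end{equation}

\subsection{Macro-Micro decomposition}

Put $w=v-u$ and $\mu=\sqrt{M_u}$, and write $f=M_u+\mu g=\mu h$. Define
\[
a=\int g\mu\dd v,\qquad \rho=1+a,\qquad b=\int wg\mu\dd v,\qquad
\mathbf Pg=(a+b\cdot w)\mu ,
\]
and
\[
\bL=-\Delta_v+\tfrac14|w|^2-\tfrac32,\qquad W=\tfrac12w\cdot\cT u .
\]
Direct computation gives $\cT\mu=W\mu$ and
$\dv_v[\n_v(\mu z)+w\mu z]=-\mu\bL z$, as well as $\bL\mu=0$ and
$\bL(w\mu)=w\mu$. For divergence-free data, \eqref{f} is therefore equivalent to
\begin{equation}\label{g}
\cT g+Wg+\e^{-1}\bL g=-2W\mu,\qquad
\p_tu-\Delta u=\Pi(\e^{-1}b-u\cdot\n u).
\end{equation}

Our kinetic unknown is
\[
k=g-a\mu=b\cdot w\mu+\mi g .
\]
Thus $f=\rho M_u+\mu k$, $\int k\mu\dd v=0$ and $b=\int wk\mu\dd v$. Substitution
in \eqref{f} gives
\begin{equation}\label{k}
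\cT k+Wk+\e^{-1}\bL k+\Theta\cdot\cT y=0,\qquad\text{where}\quad
y=(a,u),\quad\Theta=(\mu,\rho\mu w).
\end{equation}
Let $\sigma=\int w\otimes w\,k\mu\dd v$. Integrating the kinetic equation in
\eqref{f} against $1$ and $w$, we find
\begin{equation}\label{moments}
D_ta+\dv b=0,\qquad
D_tb+\rho D_tu+b\cdot\n u+\n a+\dv\sigma+\e^{-1}b=0 .
\end{equation}

We now compare with the limit. Set $A_0=\p_tu_0+u_0\cdot\n u_0$,
$B_0=(1+\rho_0)A_0+\n\rho_0$ and
\begin{equation}\label{defr}
\phi=a-\rho_0,\qquad\psi=u-u_0,\qquad r=\e^{-1}b+B_0 .
\end{equation}
By \eqref{reg}, $\|(A_0,B_0)\|_4+\|\p_tB_0\|_2\lesssim1$. With $p=P-P_0+\rho_0$,
equations \eqref{f}, \eqref{limit} and \eqref{moments} yield
\begin{equation}\label{error}
\left\{
\begin{aligned}
&D_t\phi+\dv b=-\psi\cdot\n\rho_0,\\
&D_tb+\rho D_t\psi+\n\phi+\dv\sigma+r=-b\cdot\n u-\phi A_0-\rho\psi\cdot\n u_0,\\
&D_t\psi-\Delta\psi+\n p-r=-\psi\cdot\n u_0,\qquad\dv\psi=0.
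\end{aligned}
\right.
\end{equation}

\subsection{Main theorem}

A \emph{strong solution} on a compact time interval is a solution of \eqref{g}
with
\begin{equation}\label{class}
\begin{gathered}
g\in C_t(H^4_xL^2_v\cap H^2_xH^2_v)\cap L^2_tH^4_xV,\qquad
\p_v^\beta g\in L^2_tH^2_xV\quad(|\beta|\le2),\\
u\in C_tH^5_x,\qquad\p_tu\in L^2_tH^4_x .
\end{gathered}
\end{equation}
The fluid equation then also gives $u\in L^2_tH^6_x$ and $\p_tu\in C_tH^3_x$. The
energy functional of \cite{FLQW} is
\begin{equation}\label{defE}
\begin{aligned}
\E(t)={}&\|(\phi,\psi,b)\|_3^2+\e^{-1}\|b\|_2^2+\e\|\p_t\psi\|_2^2
+\e\|\n\psi\|_3^2+\e^2\|\n h\|_3^2+\e^3\|\n^2u\|_3^2\\
&+\|\mi g\|_{H^2_xH^2_v}^2+\e\|\mi g\|_3^2 .
\end{aligned}
\end{equation}
Time derivatives at the initial time are computed from the equations.

\begin{theorem}[{\cite[Theorem 2.1]{FLQW}}]\label{thm}
Let $(\rho_0,u_0)$ satisfy \eqref{limit} and \eqref{reg}, and let $0<\gamma\le1$
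and $C_0>0$. There are constants $\e_0>0$ and $C(T)$, depending only on these data
and on $T$, with the following property. If $0<\e\le\e_0$ and
\[
g^{in}\in H^4_xL^2_v\cap H^2_xH^2_v,\qquad u^{in}\in H^5_x,\qquad
\dv u^{in}=0,\qquad\E(0)\le C_0\e^\gamma,
\]
then \eqref{g} has a unique strong solution on $[0,T]$ with data
$(g^{in},u^{in})$, and
\begin{equation}\label{Ebound}
\sup_{[0,T]}\E\le C(T)(\e^\gamma+\e).
\end{equation}
Moreover, the corresponding solution of \eqref{f} satisfies
\begin{equation}\label{conv}
\sup_{[0,T]}\Big(\|f-(1+\rho_0)M_{u_0}\|_{L^\infty_{x,v}}^2
+\|u-u_0\|_{L^\infty_x}^2\Big)\le C(T)(\e^\gamma+\e).
\end{equation}
\end{theorem}

\begin{remark}
In \cite{FLQW} the system is written as \eqref{g} together with its moment
equations. These follow from \eqref{g}, so the two formulations have the same
solutions.
\end{remark}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

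We work with the nonnegative quantities defined by
\begin{align*}
\cN^2&=\e+\|k\|_{H^2_xH^2_v}^2+\e^2\|\n^4h\|^2+\|(\phi,\psi,b)\|_3^2
+\e\|r\|_2^2+\e\|\n u\|_3^2+\e^3\|\n u\|_4^2,\\
\cD_1^2&=\e^{-1}\textstyle\sum_{|\beta|\le2}\|\p_v^\beta k\|_{2,V}^2
+\e\|\n^4k\|_{0,V}^2,\\
\cD_2^2&=\|\n\psi\|_3^2+\e^{-1}\|b\|_3^2,\\
\cD_3^2&=\|r\|_2^2+\e\|\p_tu\|_3^2+\e^3\|\p_tu\|_4^2,
\end{align*}
and we put
\[
\cD^2=\cD_1^2+\cD_2^2+\cD_3^2,\qquad\cR=\cN^2+\cN\cD+\cN\cD^2 .
\]
Note that $\sqrt\e\le\cN$. Terms of size $\cR$ are harmless when $\cN$ is small.
Up to such terms, the estimate that produces $\cD_j$ will involve only the
$\cD_i$ with $i<j$.

We combine estimates of this kind by \emph{triangular summation}. Suppose that
$d_j\ge0$ and
\begin{equation}\label{tri}
e_j'+c\,d_j\le C\sum_{i<j}d_i+CS,\qquad j=0,\dots,m,
\end{equation}
with $S\ge0$. For a small fixed $\kappa>0$, the function $e=\sum_j\kappa^je_j$
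then satisfies $e'+c'\sum_jd_j\le C'S$, with $c'>0$.

The following lemma lists the bounds that we use. It concerns one fixed time, and
applies to initial data as well.

\begin{lemma}\label{lem:bounds}
If $\E\le1$, then $\cN^2\lesssim\e+\E$. If $\cN\le1$, then $\E\lesssim\cN^2$ and
\begin{gather}
\|(a,u,b)\|_3+\|(a,u)\|_*+\|\p_ta\|_2\lesssim1,\label{b1}\\
\|k\|_*+\e\|a\|_4+\e\|\p_ta\|_3
+\sqrt\e\,\big(1+\|u\|_4+\|\n u\|_*+\|\p_tu\|_2\big)\lesssim\cN,\label{b2}\\
\e^{-1/2}\|k\|_{*,V}+\|k\|_{3,V}+\|\sigma\|_3+\sqrt\e\,\|(b,\sigma)\|_4
\lesssim\cD_1,\label{b3}\\
\|\p_t\psi-\Pi r\|_2\lesssim\|\psi\|_4,\qquad
\|\p_t\psi\|_2\lesssim\cN+\cD.\label{b4}
\end{gather}
\end{lemma}

\begin{proof}
Under either hypothesis $\|(a,u,b)\|_3\lesssim1$. By \eqref{prod} and
\eqref{gauss}, the difference $k-\mi g=b\cdot w\mu$ is $O(\|b\|_3)$ in
$H^3_xH^2_v$. Also, $r-\e^{-1}b$ and $u-\psi$ are bounded in $H^4$. This proves
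the first assertion.

Let $\cN\le1$. The bounds on $\|u\|_4$, $\|u\|_*$ and $\|\n u\|_*$ follow from the
definition of $\cN$. Since $h=\rho\mu+k$, we have $\|h\|_2\lesssim1$. Applying
\eqref{prod} and \eqref{gauss} to $\rho=\int h\mu\dd v$, and then to
$k=h-\rho\mu$, gives
\[
\|h\|_4+\|a\|_4+\|k\|_4\lesssim1+\|u\|_4+\|\n^4h\|\lesssim\cN/\e .
\]
Hence $\|k\|_*\lesssim\cN$. By \eqref{star} and \eqref{gauss},
$\|(b,\sigma)\|_*\lesssim\|k\|_*$. Together with
$\|k\|_{*,V}\lesssim\sqrt\e\,\cD_1$ and \eqref{star}, this gives \eqref{b3}. The
bounds on $\p_ta$ follow from $\p_ta=-u\cdot\n a-\dv b$.

Applying $\Pi$ to $\eqref{error}_3$ gives the first part of \eqref{b4}. Thus
$\|\p_t\psi\|_2\lesssim\|r\|_2+\|\psi\|_4$, which is both $O(\cN+\cD)$ and
$O(\cN/\sqrt\e)$. This completes \eqref{b1}--\eqref{b4}. These bounds control
every term of $\E$ by $C\cN^2$, the last one through
$\sqrt\e\,\|k\|_3\lesssim\|k\|_*$.
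\end{proof}

\subsection{Local well-posedness}

\begin{proposition}\label{prop:local}
There is $\eta_1\in(0,1]$, independent of $\e$, and for each $\e$ there is
$\tau_\e>0$, such that the following holds. Let data with the regularity of
Theorem \ref{thm} be given at a time $t_0\in[0,T)$, with $\cN(t_0)\le\eta_1$. Then
\eqref{g} has a strong solution on $[t_0,t_0+\tau_\e]$. Any two strong solutions
with these data agree near $t_0$.
\end{proposition}

\begin{proof}
Translate $t_0$ to $0$ and let $\tau\le1$. On $[0,\tau]$ use the norms
\[
\|u\|_{\mathcal U}^2=\sup_t\|u\|_5^2+\int_0^\tau\|\p_tu\|_4^2\dd t,\qquad
\|g\|_{\mathcal G}^2=\sup_t\|g\|_*^2+\frac1\e\int_0^\tau\|g\|_{*,V}^2\dd t
\]
on functions continuous in time. Let $\mathcal B$ be the set of divergence-free
$u$ with $u(0)=u^{in}$ and $\|u-e^{t\Delta}u^{in}\|_{\mathcal U}\le1$. By Lemma
\ref{lem:bounds} and the energy identity for the heat equation,
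$\|g^{in}\|_*\lesssim1$ and every $u\in\mathcal B$ satisfies
\[
\sup_t\big(\|u\|_3+\|u\|_*\big)\lesssim1,\qquad
\e\sup_t\|\n u\|_*^2+\e\int_0^\tau\|\p_tu\|_*^2\dd t
\lesssim\e+\e\|\n u^{in}\|_*^2\lesssim\eta_1^2 .
\]

\textbf{Step 1: The kinetic equation for given $u\in\mathcal B$.}
Write $\bL=\Lambda+\ell$, where $\Lambda=-\Delta_v+1+\frac14|v|^2$ and
$\ell=\frac14|u|^2-\frac12u\cdot v-\frac52$. The equation becomes
\[
\cT g+\e^{-1}\Lambda g=-Qg-2W\mu,\qquad Q=\e^{-1}\ell+W .
\]
By \eqref{star} and \eqref{West},
\begin{equation}\label{small}
\e\int_0^\tau\|Qg\|_{*,V'}^2\dd t\le C(\tau/\e+\eta_1^2)\|g\|_{\mathcal G}^2 .
\end{equation}
Take $\eta_1$ and $\tau/\e$ small. Lemma \ref{lem:linear} and a Neumann series
give a unique solution $g[u]\in\mathcal G$. The operator
$Q:\mathcal G\to L^2_tH^4_xV'$ and the source $W\mu\in L^2_tH^4_xV'$ are bounded
Lipschitz functions of $u\in\mathcal B$, by Lemmas \ref{lem:prod} and
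\ref{lem:coef}. Hence so is $g[u]\in\mathcal G$. The constants here depend on
$\e$, but not on $\tau$ or the data.

\textbf{Step 2: The fixed point.}
Let $b[u]=\int w\mu\,g[u]\dd v$. The map
$u\mapsto\Pi(\e^{-1}b[u]-u\cdot\n u)$ is bounded and Lipschitz from $\mathcal B$
to $C_tH^4_x$. As a map into $L^2_tH^4_x$, its bound and Lipschitz constant are
therefore at most $C_\e\sqrt\tau$. The solution operator of the heat equation with
zero data is bounded from $L^2_tH^4_x$ to $\mathcal U$, uniformly for $\tau\le1$.
So the fluid equation in \eqref{g} defines a contraction of $\mathcal B$ for all
$\tau\le\tau_\e$, if $\tau_\e$ is small. The velocity of any strong solution lies
in $\mathcal B$ for short times, which gives uniqueness.

\textbf{Step 3: Velocity derivatives.}
For $|\beta|=1,2$, the function $\p_v^\beta g$ solves the equation of Step 1 with
$-2W\mu$ replaced by
\[
-2\p_v^\beta(W\mu)-[\p_v^\beta,\,v\cdot\n+\tfrac1{4\e}|w|^2+W]\,g .
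\]
Each term of the commutator has at most one $v$-derivative of $g$, together with
either one $x$-derivative or a coefficient of degree at most one in $v$. Since
$g\in L^2_tH^4_xV$ and $\p_tu\in C_tH^3_x$, this source lies in $L^2_tH^2_xV'$.
Both \eqref{small} and Lemma \ref{lem:linear} hold with the index $2$ in place of
$*$. Apply them to difference quotients in $v$, first of $g$ and then of $\n_vg$.
This gives $\p_v^\beta g\in L^\infty_tH^2_xL^2_v\cap L^2_tH^2_xV$. Continuity in
time follows from Lemma \ref{lem:linear}(i).
\end{proof}

\subsection{Macroscopic error estimates}

In this subsection and the next, we consider a strong solution on
$[0,T_1]\subset[0,T]$ under the \textit{a priori} assumption
\begin{equation}\label{apriori}
\sup_{[0,T_1]}\cN\le\eta .
\end{equation}
Here $\eta\le\eta_1$ is small enough that $\|\phi\|_{L^\infty}\le\frac12$. Then
$\frac12\le\rho\le C$, and $\n_{t,x}\rho$ is bounded by \eqref{b1}. The regularity
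\eqref{class} justifies all energy identities below; for the kinetic ones, use
Lemma \ref{lem:linear}(i).

\begin{lemma}\label{lem:ma}
Under \eqref{apriori}, there is a functional
$\cE_{\rm ma}\simeq\|(\phi,\psi,b)\|_3^2$ such that
\[
\ddt\cE_{\rm ma}+c\cD_2^2\le C(\cD_1^2+\cR).
\]
\end{lemma}

\begin{proof}
Fix $|\al|\le3$ and let $Z=b_\al+\rho\psi_\al$. Since $D_t\rho=-\dv b$,
\[
\p^\al(D_tb+\rho D_t\psi)-D_tZ
=\psi_\al\dv b+[\p^\al,u]\cdot\n b+\rho[\p^\al,u]\cdot\n\psi+[\p^\al,\rho]D_t\psi .
\]
By \eqref{comm} and \eqref{b4}, the $L^2$ norm of the right side is at most
$C(\cN+\|\p_t\psi\|_2)\lesssim\cN+\cD$. The right sides of \eqref{error} are
$O(\cN)$ in $H^3$, except for $b\cdot\n u$, and
$\|b\cdot\n u\|_3\lesssim\|b\|_3\|u\|_4\lesssim\cN\cD$. Therefore
\begin{align*}
D_t\phi_\al+\dv b_\al&=F_1,\\
D_tZ+\n\phi_\al+\dv\sigma_\al+r_\al&=F_2,\\
D_t\psi_\al-\Delta\psi_\al+\n p_\al-r_\al&=F_3,
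\end{align*}
with $\|F_i\|\lesssim\cN+\cD$.

Test these equations with $\phi_\al/\rho$, with $Z/\rho=b_\al/\rho+\psi_\al$, and
with $\psi_\al$, respectively, and add. The two terms $r_\al\cdot\psi_\al$ cancel,
and gradients are orthogonal to $\psi_\al$. Differentiating the weight $1/\rho$
costs $O(\cN^2)$. Since $r=\e^{-1}b+B_0$, we obtain
\begin{multline*}
\frac12\ddt\int\Big(\frac{\phi_\al^2+|Z|^2}{\rho}+|\psi_\al|^2\Big)\dd x
+\|\n\psi_\al\|^2+\int\frac{|b_\al|^2}{\e\rho}\dd x\\
=-\int\frac{\dv(\phi_\al b_\al)+(\p^\al B_0+\dv\sigma_\al)\cdot b_\al}{\rho}\dd x
+\int\sigma_\al:\n\psi_\al\dd x+O(\cR).
\end{multline*}
The term $\dv(\phi_\al b_\al)$ contributes $O(\cN^2)$ after an integration by
parts. The term with $B_0$ is at most $C\|b\|_3\le C\sqrt\e\,\cD\le C\cN\cD$. By
\eqref{b3}, the terms with $\sigma$ are at most
\[
C\|\sigma\|_4\|b\|_3+C\|\sigma\|_3\|\n\psi\|_3\lesssim\cD_1\cD_2 .
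\]
Sum over $\al$ and apply Young's inequality. The resulting energy is equivalent to
$\|(\phi,\psi,b)\|_3^2$, because $\rho\simeq1$ and
$|Z|+|\psi_\al|\simeq|b_\al|+|\psi_\al|$.
\end{proof}

The remaining macroscopic quantities solve a relaxation equation and a heat
equation, with sources that $\cN$, $\cD_1$ and $\cD_2$ control.

\begin{lemma}\label{lem:fl}
Under \eqref{apriori}, there is a functional
$\cE_{\rm fl}\simeq\e\|r\|_2^2+\e\|\n u\|_3^2+\e^3\|\n u\|_4^2$ such that
\[
\ddt\cE_{\rm fl}+c\cD_3^2\le C(\cD_1^2+\cD_2^2+\cN^2).
\]
\end{lemma}

\begin{proof}
In $\eqref{error}_2$, write $\p_tb=\e\p_tr-\e\p_tB_0$ and replace $\p_t\psi$ by
$\Pi r$ using \eqref{b4}. This gives
\[
\e\p_tr+r+\rho\,\Pi r=G,\qquad
\|G\|_2\lesssim\e+\|(\phi,b,\sigma)\|_3+\|\psi\|_4\lesssim\cN+\cD_1+\cD_2 .
\]
Apply $\p^\al$ with $|\al|=j\le2$ and test with $r_\al/\rho$. Since
$\int\Pi r_\al\cdot r_\al\dd x\ge0$, estimate \eqref{comm} and Young's inequality
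give
\[
\e\ddt\int\frac{|r_\al|^2}\rho\dd x+c\|r_\al\|^2
\le C\big(\|r\|_{j-1}^2+\|G\|_2^2+\e\|r\|_2^2\big),
\]
where $\|r\|_{j-1}$ is absent for $j=0$. Sum these inequalities as in \eqref{tri}.

Next, take the squared $H^s$ norm of both sides of the fluid equation in
\eqref{g}. By \eqref{prod},
\[
\ddt\|\n u\|_s^2+\|\p_tu\|_s^2+\|\Delta u\|_s^2
\le C\big(\e^{-2}\|b\|_s^2+\|u\|_{s+1}^2\big),\qquad s=3,4.
\]
Multiply by $\e$ for $s=3$ and by $\e^3$ for $s=4$. The right sides become
$O(\cD_2^2+\cN^2)$ and, by \eqref{b3}, $O(\cD_1^2+\cN^2)$. Adding these to the
estimate for $r$ proves the lemma.
\end{proof}

\subsection{Microscopic estimates}

Up to second order in $x$, the term $\Theta\cdot\cT y$ in \eqref{k} can be treated
as a source.

\begin{lemma}\label{lem:low}
Under \eqref{apriori}, there is a functional
$\cE_{\rm low}\simeq\|k\|_{H^2_xH^2_v}^2$ such that
\[
\ddt\cE_{\rm low}+\frac c\e\sum_{|\beta|\le2}\|\p_v^\beta k\|_{2,V}^2\le C\cR .
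\]
\end{lemma}

\begin{proof}
Let $\p=\p^\al\p_v^\beta$ with $|\al|,|\beta|\le2$ and $|\al|+|\beta|=j$. Let
$e_j$ and $d_j$ be the sums of $\|\p k\|^2$ and $\e^{-1}\|\p k\|_{0,V}^2$ over all
such $\p$. For $z=\p k$, equation \eqref{k} gives
\[
\frac12\ddt\|z\|^2+\frac1\e\ip{\bL z}z
=-\frac1{4\e}\ip{[\p,|w|^2]k}z
-\ip{[\p,v\cdot\n]k+\p(Wk)+\p(\Theta\cdot\cT y)}z .
\]
We have $\|z\|\le\cN$ and $\|z\|\le\|z\|_{0,V}\le\sqrt\e\,\cD$. By Lemmas
\ref{lem:bounds} and \ref{lem:coef},
\begin{gather*}
\|[\p,v\cdot\n]k\|\lesssim\|k\|_{3,V}\lesssim\cD,\qquad
\|\p(\Theta\cdot\cT y)\|\lesssim\|\n_{t,x}y\|_2\lesssim\cN/\sqrt\e,\\
\|\p(Wk)\|_{0,V'}\lesssim(1+\|\p_tu\|_2)\sqrt\e\,\cD\lesssim\cN\cD .
\end{gather*}
So the last bracket is $O(\cR)$.

It remains to treat the singular terms. We claim that
\begin{equation}\label{lower}
\|[\p,|w|^2]k\|_{0,V'}^2+\Big\|\int z\mu\dd v\Big\|^2\lesssim\e\sum_{i<j}d_i .
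\end{equation}
Every derivative of $|w|^2$ has degree at most one in $v$, and so maps $L^2_v$ to
$V'$. By \eqref{comm}, both terms on the right of
\[
[\p,|w|^2]k=[\p^\al,|w|^2]\p_v^\beta k+\p^\al[\p_v^\beta,|w|^2]k
\]
are thus bounded in $L^2_xV'$ by the $L^2$ norms of derivatives of $k$ that occur
in $d_0,\dots,d_{j-1}$. If $\beta\ne0$, then $z$ is a $v$-derivative of a function
that occurs in $d_{j-1}$, so $\|z\|^2\le\e d_{j-1}$. If $\beta=0$, differentiating
$\int k\mu\dd v=0$ gives
\begin{equation}\label{kernel}
\int k_\al\,\mu\dd v=-\int[\p^\al,\mu]k\dd v,
\end{equation}
and \eqref{comm} applies again. This proves \eqref{lower}.

Lemma \ref{lem:coer} and Young's inequality now give \eqref{tri} with $S=\cR$, and
triangular summation finishes the proof.
\end{proof}

At fourth order, we absorb $\Theta\cdot\cT y$ into the unknown.

\begin{lemma}\label{lem:top}
Under \eqref{apriori}, there is a functional
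$\cE_{\rm top}\simeq\e+\e^2\|\n^4h\|^2$ such that
\[
\ddt\cE_{\rm top}+c\,\e\|\n^4k\|_{0,V}^2\le C\cR .
\]
\end{lemma}

\begin{proof}
For $|\al|=4$ let
\[
K=k_\al+\Theta\cdot y_\al=k_\al+\mu a_\al+\rho\mu\,w\cdot u_\al,
\]
and put $\cE_{\rm top}=\e+\e^2\sum_{|\al|=4}\|K\|^2$. We have
$K-h_\al=\rho\mu\,w\cdot u_\al-[\p^\al,\mu]\rho$. By \eqref{comm}, \eqref{gauss}
and \eqref{b2}, $\e\|K-h_\al\|\lesssim\e(1+\|u\|_4)\lesssim\sqrt\e$. This gives
the stated equivalence.

Since $\p^\al$ commutes with $\cT$, equation \eqref{k} becomes
\begin{gather*}
\cT K+\e^{-1}\bL k_\al+\p^\al(Wk)=F,\\
F=(\cT\Theta)\cdot y_\al-[\p^\al,\Theta]\cdot\cT y-\frac1{4\e}[\p^\al,|w|^2]k .
\end{gather*}
Test with $\e^2K$. As $\bL$ is symmetric, $\bL\mu=0$ and $\bL(w\mu)=w\mu$, we get
\begin{equation}\label{topid}
\frac{\e^2}2\ddt\|K\|^2+\e\ip{\bL k_\al}{k_\al}
=\underbrace{-\e\ip{k_\al}{\rho\mu\,w\cdot u_\al}}_{I_1}
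+\underbrace{\e^2\ip FK}_{I_2}
-\underbrace{\e^2\ip{\p^\al(Wk)}K}_{I_3}.
\end{equation}
By \eqref{b2} and \eqref{b3},
\[
|I_1|\lesssim\sqrt\e\,\|k\|_4\cdot\sqrt\e\,\|u\|_4\lesssim\cN\cD,\qquad
\e\|K\|\lesssim\cN,\qquad\e\|K\|_{0,V}\lesssim\cN+\sqrt\e\,\cD .
\]

For $I_2$, the chain rule gives
$\|\cT\Theta\|_{L^\infty_xL^2_v}\lesssim\|\n_{t,x}y\|_2$, and
$\|\n_{t,x}y\|_2\lesssim1+\cD$ by \eqref{b1} and \eqref{b4}. Apply \eqref{comm} to
the coefficients $\Theta$, $v_i\Theta$ and $|u|^2-2u\cdot v$. With \eqref{b2} and
\eqref{b3}, this yields
\begin{align*}
\e\|F\|&\lesssim\e\|\n_{t,x}y\|_3+\e(1+\|y\|_4)\|\n_{t,x}y\|_2
+\|k\|_{3,V}+\|u\|_4\|k\|_{2,V}\\
&\lesssim(\cN+\cD)+\cN(1+\cD)+\cD+\cN\cD\lesssim\cN+\cD .
\end{align*}
Hence $|I_2|\lesssim\cR$.

For $I_3$, use \eqref{West}, \eqref{b2}, \eqref{b3} and
$\sqrt\e\,\|\p_tu\|_*\le\cD$ to get
\[
|I_3|\le\|Wk\|_{*,V'}\cdot\e\|K\|_{0,V}
\lesssim\big(\e^{-1/2}\cD\|k\|_*+\cN\cD\big)\big(\cN+\sqrt\e\,\cD\big)\lesssim\cR .
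\]
The last step uses both $\|k\|_*\lesssim\sqrt\e\,\cD$ and $\|k\|_*\lesssim\cN$.

Finally, \eqref{kernel} and \eqref{comm} give
$\|\int k_\al\mu\dd v\|\lesssim\|k\|_3+(1+\|u\|_4)\|k\|_2\lesssim\cD$. By Lemma
\ref{lem:coer},
\[
\e\ip{\bL k_\al}{k_\al}\ge c\,\e\|k_\al\|_{0,V}^2-C\e\cD^2,
\]
and $\e\cD^2\le\cN\cD^2\le\cR$. Summing \eqref{topid} over $\al$ proves the lemma.
\end{proof}

The four estimates combine into the total energy bound.

\begin{proposition}\label{prop:total}
There are $\eta\in(0,\eta_1]$ and $C_1\ge1$, independent of $\e$ and $T_1$, such
that \eqref{apriori} implies $\sup_{[0,T_1]}\cN\le C_1\cN(0)$.
\end{proposition}

\begin{proof}
Lemmas \ref{lem:low} and \ref{lem:top} give
$\ddt(\cE_{\rm low}+\cE_{\rm top})+c\cD_1^2\le C\cR$. This inequality, Lemma
\ref{lem:ma} and Lemma \ref{lem:fl}, in that order, have the form \eqref{tri} with
$S=\cR$. Hence some $\cE\simeq\cN^2$ satisfies
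\[
\ddt\cE+c\cD^2\le C(\cN^2+\cN\cD+\cN\cD^2).
\]
The constants do not depend on $\eta$, so we may require $C\eta\le c/2$. Young's
inequality then gives $\ddt\cE\le C\cE$, and Gr\"onwall's inequality concludes the
proof.
\end{proof}

\subsection{Proof of main theorem}

If $C_0\e^\gamma\le1$, Lemma \ref{lem:bounds} gives
$\cN(0)^2\lesssim\e+C_0\e^\gamma$. Choose $\e_0$ so small that, in addition,
$C_1\cN(0)\le\eta/2$ for $\e\le\e_0$.

Consider any strong solution with the given data on an interval
$[0,T_1]\subset[0,T]$. The function $\cN$ is continuous, and by Proposition
\ref{prop:total} it is at most $\eta/2$ for as long as it has not exceeded $\eta$.
So it never reaches $\eta$, and $\cN\le C_1\cN(0)$ on $[0,T_1]$. Proposition
\ref{prop:local} therefore applies at every time. It gives uniqueness, and it
produces a solution on $[0,T]$ in finitely many steps of length $\tau_\e$. Since
$\E\lesssim\cN^2$, we obtain \eqref{Ebound}.

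For the pointwise estimate, write
\[
f-(1+\rho_0)M_{u_0}=\phi M_u+(1+\rho_0)(M_u-M_{u_0})+\mu k .
\]
The Gaussian is bounded and Lipschitz. Using $H^2\subset L^\infty$ in $x$ and in
$v$, we find
\[
\|f-(1+\rho_0)M_{u_0}\|_{L^\infty_{x,v}}+\|u-u_0\|_{L^\infty_x}
\lesssim\|(\phi,\psi)\|_2+\|k\|_{H^2_xH^2_v}\lesssim\cN .
\]
This proves \eqref{conv}, and with it Theorem \ref{thm}.\qed

\appendix
\section{Preliminary lemmas}

In the first lemma, $F$ and $z$ take values in Hilbert spaces, and $Fz$ is any
bounded bilinear product with values in a third. Each norm is taken in the
appropriate space. Besides multiplication by scalars, we use the product
$\int Fz\dd v$ and multiplication by polynomials in $v$, normed by their
coefficients. A polynomial of degree at most one maps $V\to L^2_v$ and
$L^2_v\to V'$. One of degree at most two maps $V\to V'$.

\begin{lemma}\label{lem:prod}
With constants independent of $\e$,
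\begin{gather}
\|Fz\|_s\lesssim\|F\|_2\|z\|_s+\|F\|_s\|z\|_2,\qquad s=2,3,4,\label{prod}\\
\|[\p^\al,F]z\|\lesssim
\begin{cases}
\|F\|_3\|z\|_{|\al|-1},&1\le|\al|\le3,\\
\|F\|_3\|z\|_3+\|F\|_4\|z\|_2,&|\al|=4,
\end{cases}\label{comm}\\
\|Fz\|_*\lesssim\|F\|_*\|z\|_*,\qquad\sqrt\e\,\|z\|_3\lesssim\|z\|_* .\label{star}
\end{gather}
\end{lemma}

\begin{proof}
The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$, and the inequality
$\|z\|_3^2\lesssim\|z\|_2\|z\|_4$, hold for Hilbert-valued functions on $\R^3$.
Expand by the Leibniz rule into terms $\n^iF\,\n^jz$. For \eqref{prod}, put an
undifferentiated factor in $L^\infty$ if there is one, and otherwise put both
factors in $L^4$; interpolate when $i=j=2$. For \eqref{comm}, use
$L^\infty\times L^2$ if $i=1$, $L^4\times L^4$ if $i=2$, and $L^2\times L^\infty$
if $i\ge3$. Finally, \eqref{star} follows from \eqref{prod} and interpolation.
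\end{proof}

\begin{lemma}\label{lem:coef}
Suppose that $\|(a,u)\|_3\lesssim1$. Let $F=q(a,u,v)\mu$, where $q$ is a
polynomial; $v$-derivatives of $F$ have the same form. Then
\begin{equation}\label{gauss}
\|F\|_{3,V}\lesssim1,\qquad\|F\|_{4,V}\lesssim1+\|u\|_4+\|a\|_4,
\end{equation}
and $\|a\|_4$ may be dropped if $q$ does not depend on $a$. The map
$(a,u)\mapsto F$ is Lipschitz for $\|\cdot\|_{4,V}$ on bounded subsets of $H^4$.
Moreover, for $s\in\{2,*\}$ and any $\beta$,
\begin{equation}\label{West}
\|(\p_v^\beta W)z\|_{s,V'}\lesssim(1+\|u\|_s)
\big(\|\p_tu\|_s\|z\|_s+\|\n u\|_s\|z\|_{s,V}\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $F=\Phi(y)$ with $\Phi:\R^4\to V$ smooth. In the chain rule for
$\p^\al F$ with $1\le|\al|\le4$, every term other than $\Phi'(y)y_\al$ is bounded
in $L^2_xV$ in terms of $\|y\|_3$. This gives \eqref{gauss}. The Lipschitz bound
follows by applying the same estimate to $\Phi'$ and using \eqref{prod}. For
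\eqref{West}, write $2W=w\cdot\p_tu+w\cdot(v\cdot\n u)$. The two terms have
degrees one and two in $v$, so Lemma \ref{lem:prod} applies.
\end{proof}

\begin{lemma}\label{lem:coer}
If $\|u\|_{L^\infty}\lesssim1$, then
$\|z\|_{0,V}^2\lesssim\ip{\bL z}z+\|\int z\mu\dd v\|^2$.
\end{lemma}

\begin{proof}
For fixed $x$, $\bL$ is a translated harmonic oscillator with eigenvalues
$0,1,2,\dots$, and its kernel is spanned by the unit vector $\mu$. Hence
$\|z\|^2\le\ip{\bL z}z+\|\int z\mu\dd v\|^2$. Combine this with
$\|\n_vz\|^2+\frac14\|wz\|^2=\ip{\bL z}z+\frac32\|z\|^2$ and $|v|\le|w|+C$.
\end{proof}

The last lemma rests on a theorem of J.-L.~Lions; see \cite[Theorem 10.9]{Br} and
\cite[Ch.~III, Lemma 1.2]{Te}. Let $X\subset H\subset X'$ be Hilbert spaces with
dense continuous embeddings. If $z\in L^2_tX$ and $z'\in L^2_tX'$, then
$z\in C_tH$ and $\ddt|z|_H^2=2\ip{z'}z$. If $A:X\to X'$ is bounded and coercive,
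then $z'+Az=S$ has exactly one such solution for each $S\in L^2_tX'$ and
$z(0)\in H$. For the use of Lions' method in kinetic Fokker--Planck equations, see
Degond \cite{De}.

\begin{lemma}\label{lem:linear}
\textup{(i)} If $z\in L^2(0,\tau;L^2_xV)$ and $\cT z\in L^2(0,\tau;L^2_xV')$, then
$z\in C([0,\tau];L^2_{x,v})$ and $\ddt\|z\|^2=2\ip{\cT z}z$.

\textup{(ii)} Let $\Lambda=-\Delta_v+1+\frac14|v|^2$ and $s\in\{2,*\}$. Whenever
the right side below is finite, the problem $\cT z+\e^{-1}\Lambda z=S$,
$z(0)=z^{in}$, has a unique solution in the class of \textup{(i)}. It is
continuous in time for $\|\cdot\|_s$, and
\[
\sup_{[0,\tau]}\|z\|_s^2+\frac1\e\int_0^\tau\|z\|_{s,V}^2\dd t
\le2\|z^{in}\|_s^2+2\e\int_0^\tau\|S\|_{s,V'}^2\dd t .
\]
\end{lemma}

\begin{proof}
Let $J_n$ be the Fourier cutoff in $x$ to $\{|\xi|\le n\}$. It commutes with
$\cT$, $\Lambda$ and $\p^\al$. On $X=J_nL^2_xV$, the operator $v\cdot\n$ is
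bounded into $L^2_{x,v}$ and skew-symmetric. So (i) holds for $J_nz$ and for
$(J_n-J_m)z$. The identity for the latter shows that $J_nz$ is Cauchy in
$C_tL^2_{x,v}$, and (i) follows in the limit.

For (ii), note that $\ip{\Lambda z}z=\|z\|_{0,V}^2$. Lions' theorem with
$A=v\cdot\n+\e^{-1}\Lambda$ solves the problem with data $(J_nz^{in},J_nS)$. The
estimate follows from (i), applied to $x$-derivatives, and Young's inequality.
Applied to differences, it allows us to let $n\to\infty$. Uniqueness follows from
(i).
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Al} S.~Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes
quasi-lin\'eaires hyperboliques multidimensionnels, \emph{Comm. Partial
Differential Equations} 14 (1989), 173--230.

\bibitem{Br} H.~Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial
Differential Equations}, Springer, 2011.

\bibitem{CKL} M.~Chae, K.~Kang and J.~Lee, Global existence of weak and classical
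solutions for the Navier--Stokes--Vlasov--Fokker--Planck equations,
\emph{J. Differential Equations} 251 (2011), 2431--2465.

\bibitem{CJ} Y.-P.~Choi and J.~Jung, Quantitative light-particle limit for the
Vlasov--Fokker--Planck--Navier--Stokes system, arXiv:2601.19110.

\bibitem{DH} D.~Dechicha and T.~Hmidi, Weak and strong solutions to
Vlasov--Fokker--Planck--Navier--Stokes systems with general equilibria,
arXiv:2612.15252.

\bibitem{De} P.~Degond, Global existence of smooth solutions for the
Vlasov--Fokker--Planck equation in 1 and 2 space dimensions, \emph{Ann. Sci.
\'Ecole Norm. Sup.} 19 (1986), 519--542.

\bibitem{FLQW} Z.~Fang, J.~Li, K.~Qi and H.~Wen, A quantitative hydrodynamic limit
for the Vlasov--Fokker--Planck/Navier--Stokes system in the fine particle regime,
arXiv:2610.21119.

\bibitem{FQW} Z.~Fang, K.~Qi and H.~Wen, The small Deborah number limit for the
fluid-particle flows: incompressible case, \emph{Math. Models Methods Appl. Sci.}
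34 (2024); arXiv:2610.39204.

\bibitem{FL} K.~O.~Friedrichs and P.~D.~Lax, Systems of conservation equations
with a convex extension, \emph{Proc. Nat. Acad. Sci. U.S.A.} 68 (1971),
1686--1688.

\bibitem{GHMZ} T.~Goudon, L.~He, A.~Moussa and P.~Zhang, The
Navier--Stokes--Vlasov--Fokker--Planck system near equilibrium, \emph{SIAM J.
Math. Anal.} 42 (2010), 2177--2202.

\bibitem{GJV1} T.~Goudon, P.-E.~Jabin and A.~Vasseur, Hydrodynamic limit for the
Vlasov--Navier--Stokes equations. Part I: Light particles regime, \emph{Indiana
Univ. Math. J.} 53 (2004), 1495--1515.

\bibitem{GJV2} T.~Goudon, P.-E.~Jabin and A.~Vasseur, Hydrodynamic limit for the
Vlasov--Navier--Stokes equations. Part II: Fine particles regime, \emph{Indiana
Univ. Math. J.} 53 (2004), 1517--1536.

\bibitem{HM} D.~Han-Kwan and D.~Michel, On hydrodynamic limits of the
Vlasov--Navier--Stokes system, \emph{Mem. Amer. Math. Soc.} 302 (2024), no.~1516.

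\bibitem{LSZ} H.-L.~Li, L.-Y.~Shou and Y.~Zhang, Large-friction and incompressible
limits for pressureless Euler--Navier--Stokes flows, arXiv:2508.20730.

\bibitem{LW} J.~Li and H.~Wen, Global hydrodynamic limit of the incompressible
Navier--Stokes/Vlasov--Fokker--Planck system with large data, arXiv:2610.25696.

\bibitem{LYY} T.-P.~Liu, T.~Yang and S.-H.~Yu, Energy method for Boltzmann
equation, \emph{Phys. D} 188 (2004), 178--192.

\bibitem{MV} A.~Mellet and A.~Vasseur, Asymptotic analysis for a
Vlasov--Fokker--Planck/compressible Navier--Stokes system of equations,
\emph{Comm. Math. Phys.} 281 (2008), 573--596.

\bibitem{Te} R.~Temam, \emph{Navier--Stokes Equations: Theory and Numerical
Analysis}, North-Holland, 1977.

\end{thebibliography}

\end{document}
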